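# Fluctuation theory for products of random matrices and stability of multivariate perpetuities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(A_n,B_n)_{n\ge1}$ be iid pairs consisting of a real $d\times d$ matrix and a vector. We give necessary and sufficient integral criteria for the Furstenberg–Kesten law of large numbers, for $A_1\cdots A_n\to0$ a.s., and for the convergence of the perpetuity $\sum_n A_1\cdots A_{n-1}B_n$. No moment, invertibility or irreducibility assumption is made. This extends the Goldie–Maller criterion to all dimensions and settles two problems of Erhardsson. The criteria are expressed through the stationary increment laws of at most $d$ Markov random walks, whose driving chains live on spheres and need not be Harris recurrent. For these walks we also prove the theorems of Spitzer–Erickson and Kesten–Maller on negative divergence, and Kesten's trichotomy.

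**AMS subject classifications:** 60B20 (60G50, 60H25, 60K15)

**Keywords:** products of random matrices, Markov random walk, perpetuity, Lyapunov exponent, Goldie–Maller theorem, Spitzer–Erickson theorem, Kesten–Maller theorem, Kesten trichotomy

## 1 Introduction

Let $(A_n,B_n)_{n\ge1}$ be iid copies of a pair $(A,B)$ with values in $\mathbb R^{d\times d}\times\mathbb R^d$, and put
$$\Pi_n:=A_1\cdots A_n,\qquad L_n:=A_n\cdots A_1,\qquad \Pi_0=L_0:=I.$$
Three basic questions arise.

1. When does $n^{-1}\log\|\Pi_n\|$ have a limit in $[-\infty,\infty)$, and when does $\Pi_n$ tend to $0$?
2. When does the *perpetuity* $\sum_{n\ge1}\Pi_{n-1}B_n$ converge, and when does the recursion $R_n=A_nR_{n-1}+B_n$ have a stationary law?
3. If the products tend to $0$, which moments do the associated first passage and last exit times have?

For $d=1$, $\log|\Pi_n|$ is an ordinary random walk, and fluctuation theory gives complete answers (Section 2). For $d\ge2$, $\log|L_nv|$ is the additive part of a *Markov random walk* (MRW) driven by the direction of $L_nv$.

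Motivated by perpetuities in Markovian environment [2], Alsmeyer and Buckmann [3] developed fluctuation theory for MRW with a positive recurrent driving chain on a countable set. They showed that several classical equivalences break down, and that the stationary increment law, although the natural candidate, does not in general yield the right criteria. Their method rests on returns to a fixed state. The chain of directions usually has no regeneration at all: for finitely supported $A$ it moves on a countable orbit, while its stationary law is typically atomless.

If $\mathbb E\log^+\|A\|<\infty$, the limit $\gamma$ in question 1 exists by the theorem of Furstenberg and Kesten [12]. If moreover $\mathbb E\log^+|B|<\infty$, then $\gamma<0$ is sufficient in question 2 (Kesten [17], Brandt [7]), and it is necessary when there is no proper invariant affine subspace (Bougerol and Picard [6]). For heavy-tailed matrices, Péneau [23, 24] obtained projective contraction and stable limit laws under strong irreducibility and proximality; see also Mei and Liu [22] for positive matrices.

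The work closest to ours is that of Erhardsson [8]. *Assuming* $\Pi_n\to0$ a.s., he extended to $d\ge2$ the conditions of Goldie and Maller [14] other than their integral criterion. He left open whether that criterion has any multivariate version [8, Sect. 1], and whether his series condition implies convergence without the assumption $\Pi_n\to0$ [8, Remark 3.1]. Both answers turn out to be positive.

We answer questions 1 and 2 for every law of $(A,B)$, and question 3 for irreducible $A$. In place of regeneration we use a solidarity property of initial directions: with probability bounded below, no direction is contracted much faster than the norm. Large negative increments of the MRW therefore cannot cluster, so that their stationary law determines the speed of contraction.

Sections 2 and 3 review the scalar case and fix notation. The main results are stated in Section 4, the solidarity lemmata follow in Section 5, and the proofs occupy Sections 6 and 7. Section 8 contains counterexamples, and three technical lemmata are deferred to an Appendix.

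## 2 The one-dimensional case

For a random variable $X$ with values in $[-\infty,\infty)$ and $x\ge0$, define
$$J(x):=\frac{x}{1+\mathbb E(X^-\wedge x)},\qquad 
\lambda:=\begin{cases}\mathbb EX,&\text{if }\mathbb EX^-<\infty,\\ -\infty,&\text{otherwise.}\end{cases}\tag{2.1}$$
We write $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$. The denominator in (2.1) is concave and nondecreasing. Hence $J$ is continuous, nondecreasing and subadditive, with $J(tx)\le tJ(x)$ for $t\ge1$ and $J(1)\ge\frac12$. We have $J(x)\asymp x$ if $\lambda>-\infty$, and $J(x)=o(x)$ otherwise. Changing $X$ by a bounded amount changes $J$ only up to $\asymp$.

An ordinary random walk $(S_n)$ with increment $X$ is negative divergent iff $\lambda<0$ and $\mathbb EJ(X^+)<\infty$ (Erickson [9]), and also iff $\sum_n n^{-1}\mathbb P(S_n\ge0)<\infty$ (Spitzer [26]). Kesten and Maller [19] showed that $\mathbb EJ(X^+)^{1+\alpha}$ then governs the moments of passage and exit times. If $\mathbb E|X|=\infty$, both $\liminf S_n/n$ and $\limsup S_n/n$ are infinite (Kesten [16]).

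Completing work of Vervaat [27], Goldie and Maller [14] proved the following. If $d=1$, $A\neq0$ a.s. and $\mathbb P(B\ne0)>0$, then the perpetuity converges a.s. iff $\Pi_n\to0$ a.s. and $\mathbb EJ(\log^+|B|)<\infty$, where $X=\log|A|$.

We will use one further classical result. Let $\mathbb D:=\{2,4,8,\dots\}$ and $\alpha\ge0$. Call events $F_n$, $n\in\mathbb D$, *$\alpha$-negligible* if $\sum_{n\in\mathbb D}n^\alpha\mathbb P(F_n)<\infty$. By the Baum–Katz theorem ([4], [15, Sect. 6.12]), if $(G_k)$ is an ordinary random walk with $\mathbb E|G_1|^{1+\alpha}<\infty$, then
$$\Big\{\max_{k\le Kn}|G_k-k\,\mathbb EG_1|>\varepsilon n\Big\}\quad\text{is $\alpha$-negligible for all }K,\varepsilon>0.\tag{2.2}$$

## 3 Preliminaries

Let $A$ act on a Euclidean space $V$, and let $\mathcal A$ be the algebra generated by $I$ and the support of $A$. A subspace $W$ is *invariant* if $AW\subset W$ a.s., or equivalently $\mathcal AW\subset W$. For invariant $W'\subset W$, the *subquotient* $Q=W/W'$ carries the quotient norm, and $g_Q$ denotes the map induced by $g\in\mathcal A$. Note that $\|g_Q\|\le\|g\|$. Subquotients $Q,Q'$ are *isomorphic* if there is a linear bijection $T$ with $Tg_Q=g_{Q'}T$ for all $g\in\mathcal A$.

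We call $A$ *irreducible* if $V\neq\{0\}$ and the only invariant subspaces are $\{0\}$ and $V$. We call it *mortal* if $\mathbb P(\Pi_n=0)>0$ for some $n$, and *immortal* otherwise. Minimal invariant subspaces are understood to be nonzero. Put
$$\xi:=\log^+\|A\|,\qquad \hat A:=e^{-\xi}A,$$
and define $\xi_n,\hat A_n,\hat\Pi_n,\hat L_n$ accordingly. Since $\|\hat A\|\le1$, the sequences $\|\hat\Pi_n\|$, $\|\hat L_n\|$ and $|\hat L_nv|$ are nonincreasing. The letters $c,C,K$ denote positive constants whose values may change.

### 3.1 The associated Markov random walk

Given a unit vector $M_0$ independent of the matrices, let
$$M_n:=\frac{L_nM_0}{|L_nM_0|},\qquad S_n:=\log|L_nM_0|,\qquad X_n:=\log|A_nM_{n-1}|.$$
The walk is killed, with $S_n=-\infty$, when $L_nM_0=0$. We write $\mathbb P_v$ if $M_0=v$, and $\mathbb P_\pi$ if $M_0$ has law $\pi$.

A law $\pi$ on the unit sphere is *stationary* if, under $\mathbb P_\pi$, $A_1M_0\ne0$ a.s. and $M_1$ has law $\pi$. Every immortal $A$ has a stationary law (Lemma 9.1). We call $\pi$ *ergodic* if $(X_n)$ is ergodic under $\mathbb P_\pi$, as is the case for every extremal stationary law.

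For irreducible immortal $A$, fix any stationary $\pi$ and define $J$ and $\lambda$ by (2.1), with $X$ distributed as $X_1$ under $\mathbb P_\pi$. For irreducible mortal $A$, take $X=-\infty$, so that $J(x)=x/(1+x)$ and $\lambda=-\infty$. Transporting $\pi$ by an isomorphism adds a bounded coboundary to the $X_n$. This preserves $\lambda$, and it preserves $J$ up to $\asymp$.

### 3.2 Composition factors

An arbitrary $A$ can be put in block triangular form with irreducible diagonal blocks. By the Jordan–Hölder theorem, the corresponding subquotients, called the *factors* of $V$, are unique up to order and isomorphism. Let $U_1,\dots,U_r$, $r\le\dim V$, represent their isomorphism classes, and let $J_i,\lambda_i$ belong to $A_{U_i}$.

Let $W_i$ be the largest invariant subspace having no factor isomorphic to $U_i$. It exists because this property passes to sums. Put
$$Q_i:=V/W_i,\qquad \|A\|_i:=\|A_{Q_i}\|,\qquad |v|_i:=\operatorname{dist}(v,W_i).$$
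We record three facts.

* **(F1)** Every minimal invariant subspace of $Q_i$ is isomorphic to $U_i$, by the maximality of $W_i$.
* **(F2)** $|v|\le C\max_i|v|_i$, because $\bigcap_iW_i$ has no factor and so equals $\{0\}$.
* **(F3)** If $V'$ is a quotient of $V$ with factor $U_i$, then the corresponding space $Q_i'$ is a quotient of $Q_i$. Indeed, the image of $W_i$ in $V'$ has no factor isomorphic to $U_i$.

For irreducible $A$ we have $r=1$ and $W_1=\{0\}$.

## 4 Main results

The first theorem gives the exact range of validity of the Furstenberg–Kesten theorem for iid matrices.

**Theorem 4.1.** *For an arbitrary random matrix $A$, the following assertions are equivalent:*

* (a) *$\limsup_n n^{-1}\log\|\Pi_n\|<\infty$ with positive probability.*
* (b) *$n^{-1}\log\|\Pi_n\|$ converges a.s. to a constant $\gamma\in[-\infty,\infty)$.*
* (c) *$\mathbb EJ_i(\log^+\|A\|_i)<\infty$ for $i=1,\dots,r$.*

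*In this case $\gamma=\max_i\lambda_i$. Moreover, $\Pi_n\to0$ a.s. iff (c) holds and $\max_i\lambda_i<0$.*

The result for $L_n$ follows by transposition. The two conditions may differ (Example 8.2).

All terms of the perpetuity lie in the smallest invariant subspace that a.s. contains $B$. We say that $B$ *generates* this subspace. Nothing is lost by restricting $A$ to it.

**Theorem 4.2.** *Suppose that $B$ generates $V$. The following assertions are equivalent:*

* (a) *$\sum_n|\Pi_{n-1}B_n|<\infty$ a.s.*
* (b) *$\sum_n\Pi_{n-1}B_n$ converges with positive probability.*
* (c) *$\Pi_{n-1}B_n\to0$ with positive probability.*
* (d) *$\sum_{n\ge2}\mathbb P\big(\min_{1\le k<n}|A_k\cdots A_{n-1}B_n|>x\big)<\infty$ for all $x>0$.*
* (e) *For $i=1,\dots,r$,*
$$\lambda_i<0,\qquad \mathbb EJ_i(\log^+\|A\|_i)<\infty,\qquad \mathbb EJ_i(\log^+|B|_i)<\infty.\tag{4.1}$$

For $d=1$, (4.1) is the Goldie–Maller criterion. Assertion (d) is condition (vi) of [8], so "(d)⇒(a)" answers [8, Remark 3.1].

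**Corollary 4.3.** *The equation $R\overset d=AR+B$, with $R$ independent of $(A,B)$, has a solution iff for some $z\in\mathbb R^d$ the pair $(A,B+Az-z)$ satisfies (4.1) on the subspace generated by $B+Az-z$. If no proper affine subspace $H$ satisfies $AH+B\subset H$ a.s., one may take $z=0$.*

The classical moment conditions become necessary when $A$ is not too close to being singular.

**Corollary 4.4.** *Let $\mathbb E\log^-|\det A|<\infty$. Then the assertions of Theorem 4.1 hold iff $\mathbb E\log^+\|A\|<\infty$. If $B$ generates $V$, the perpetuity converges a.s. iff in addition $\gamma<0$ and $\mathbb E\log^+|B|<\infty$.*

Turning to the MRW itself, define for $x\ge0$
$$\sigma(x):=\inf\{n\ge1:S_n<-x\},\quad \rho(x):=\sup\{n\ge0:S_n\ge-x\},\quad N(x):=\sum_{n\ge1}\mathbf 1_{\{S_n\ge-x\}}.$$
The next result is the Spitzer–Erickson theorem for $\alpha=0$, where (b) means $S_n\to-\infty$, and the Kesten–Maller theorem for $\alpha>0$. In contrast to [3], all its assertions are equivalent, and the stationary increment law decides.

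**Theorem 4.5.** *Let $A$ be irreducible and immortal, and let $\alpha\ge0$. The following assertions are equivalent, where (b)–(e) are required for all $x\ge0$:*

* (a) *$\lambda<0$ and $\mathbb E_\pi J(X_1^+)^{1+\alpha}<\infty$.*
* (b) *$\rho(x)<\infty$ $\mathbb P_\pi$-a.s. and $\mathbb E_\pi\rho(x)^\alpha<\infty$.*
* (c) *$N(x)<\infty$ $\mathbb P_\pi$-a.s. and $\mathbb E_\pi N(x)^\alpha<\infty$.*
* (d) *$\sum_n n^{\alpha-1}\mathbb P_\pi(S_n\ge-x)<\infty$.*
* (e) *$\mathbb E_\pi\sigma(x)^{1+\alpha}<\infty$.*

*In each of (b)–(e), $S_n$ may be replaced with $\log\|L_n\|$.*

**Theorem 4.6.** *Let $A$ be irreducible and immortal, let $\pi$ be ergodic, and suppose $\mathbb E_\pi|X_1|=\infty$. Then exactly one of the following alternatives holds $\mathbb P_\pi$-a.s.:*

* (PD+) *$S_n/n\to\infty$;*
* (ND+) *$S_n/n\to-\infty$;*
* (Osc+) *$\liminf S_n/n=-\infty$ and $\limsup S_n/n=\infty$.*

*Moreover, (ND+) holds iff $\mathbb E_\pi J(X_1^+)<\infty$.*

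Two parts of the scalar theory are not extended here. We give no test separating (PD+) from (Osc+), and Example 8.3 shows that the stationary increment law cannot provide one. Nor do we address the statement in [14] that a nondegenerate divergent perpetuity tends to infinity in probability.

## 5 Solidarity results

Throughout this section, $U$ is a minimal invariant subspace of $V$, and all other minimal invariant subspaces are isomorphic to $U$. This covers the irreducible case and, by (F1), each $Q_i$. Let $\pi,X,J,\lambda$ belong to $A_U$, and put
$$\hat J(x):=\frac{x}{1+\mathbb E(\xi\wedge x)+\mathbb E(X^-\wedge x)},$$
where $\xi=\log^+\|A\|$ refers to the whole of $V$. Like $J$, this function is continuous, nondecreasing and subadditive, with $\hat J(tx)\le t\hat J(x)$ for $t\ge1$.

For $U=V$, the first lemma is a probabilistic form of the quasi-multiplicativity of irreducible families of matrices [10].

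**Lemma 5.1.** *There are $c>0$ and $q,\kappa\in\mathbb N$ such that, for all unit vectors $v$ and all $g\in\mathcal A$ with $\|g\|\le1$,*
$$\sum_{k=0}^{q-1}\mathbb P\big(|g\hat L_kv|\ge c\|g_U\|^\kappa\big)\ge c.$$

*Proof.* Let $q:=\dim\mathcal A$. The span of all products of at most $k$ elements of the support of $A$ increases strictly with $k$ until it equals $\mathcal A$. Hence a linear form $\varphi$ of norm one on $\mathcal A$ is nonzero at some such product of length $k<q$. By continuity there is $c>0$ with $\mathbb P(|\varphi'(\hat L_k)|\ge c)\ge c$ for all $\varphi'$ near $\varphi$. Compactness gives one $c>0$ such that, for all linear forms $\varphi$,
$$\sum_{k<q}\mathbb P\big(|\varphi(\hat L_k)|\ge c\|\varphi\|\big)\ge c.\tag{5.1}$$
Composing with a norming functional extends (5.1) to linear maps $\varphi:\mathcal A\to V$.

Let $a_1,\dots,a_q$ be a basis of $\mathcal A$ with $\|a_j\|=1$, and put $f(g,v):=\sum_j|ga_jv|^2$. If $f(g,v)=0$, then $g$ vanishes on the nonzero invariant subspace $\mathcal Av$. This subspace contains an isomorphic copy of $U$, so $g_U=0$.

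Łojasiewicz's inequality [5, Cor. 2.6.7] states that continuous semialgebraic functions $f,h$ on a compact semialgebraic set with $\{f=0\}\subset\{h=0\}$ satisfy $|h|^\kappa\le C|f|$ for some $\kappa$ and $C$. Thus $\|g_U\|^{2\kappa}\le Cf(g,v)$ for $\|g\|\le1$ and $|v|=1$. Now apply (5.1) to $\varphi(a):=gav$. ∎

**Lemma 5.2.** *There are $c_1\in(0,1)$ and $K\ge1$ such that, for all unit vectors $v\in V$:*

* (a) *If $x\ge1$ and $\mathbb P(\|(\hat L_n)_U\|\ge e^{-x})\ge\frac12$, then $\mathbb P(|\hat L_nv|\ge e^{-Kx})\ge c_1$.*
* (b) *If $x\ge0$ and $n\le c_1\hat J(x)$, then $\mathbb P(|\hat L_nv|\ge e^{-x})\ge c_1$.*

*Proof.* (a) For each $k$, we have $\hat L_{n+k}=g\hat L_k$, where $g$ is a copy of $\hat L_n$ independent of $\hat L_k$. Monotonicity and Lemma 5.1 give
$$q\,\mathbb P\big(|\hat L_nv|\ge ce^{-\kappa x}\big)\ \ge\ \sum_{k<q}\mathbb P\big(|\hat L_{n+k}v|\ge ce^{-\kappa x}\big)\ \ge\ c/2 .$$

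(b) We may assume $c_1\le 1/(2K)$. If $x<K$ or $A_U$ is mortal, then $\hat J(x)\le K$, so $n=0$ and there is nothing to prove. Otherwise, consider the stationary walk in $U$. Since $-\log|\hat L_nM_0|\le\sum_{k\le n}(\xi_k+X_k^-)$, truncation at $y$ and Markov's inequality yield
$$\mathbb P_\pi\big(|\hat L_nM_0|<e^{-y}\big)\le n/\hat J(y),\qquad y>0.\tag{5.2}$$
For $y=x/K$ we have $n\le\hat J(y)/2$, so (a) applies with $y$ in place of $x$. ∎

The next lemma gives a bound in the opposite direction. Its proof shows that large negative increments do not cluster.

**Lemma 5.3.** *Let $A$ be irreducible with $\lambda=-\infty$, and put $\tau(x):=\inf\{n:\|\hat\Pi_n\|<e^{-x}\}$. Then $\mathbb E\tau(x)^p\le C_pJ(x)^p$ for all $p\ge1$ and $x\ge1$.*

*Proof.* We claim that
$$\mathbb P(\tau(x)>n)=\mathbb P\big(\|\hat L_n\|\ge e^{-x}\big)\ge\tfrac12\quad\Longrightarrow\quad n\le CJ(x).\tag{5.3}$$
For mortal $A$ this holds because $\mathbb P(L_n\ne0)\to0$ and $J(x)\ge\frac12$.

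For immortal $A$, put $Y_k:=\xi_k-X_k$. Then $Y_k\ge X_k^-$ and $Y_1+\dots+Y_n=-\log|\hat L_nM_0|$. By Lemma 5.2(a), the premise of (5.3) implies
$$\mathbb P_v(Y_1+\dots+Y_n\le Kx)\ge c_1\quad\text{for all }v.$$
Let $t_0:=0$, and let $t_j$ be the first $t>t_{j-1}$ with $\sum_{t_{j-1}<k\le t}Y_k>Kx$. The strong Markov property gives $\mathbb P_\pi(t_j\le n)\le(1-c_1)^j$. So the expected number of intervals $(t_{j-1},t_j]$ meeting $\{1,\dots,n\}$ is at most $1/c_1$. Each of them contributes at most $(K+1)x$ to $\sum_k(Y_k\wedge x)$. By stationarity,
$$n\,\mathbb E(X^-\wedge x)\ \le\ \mathbb E_\pi\sum_{k\le n}(Y_k\wedge x)\ \le\ (K+1)x/c_1 .$$
This proves (5.3), because $\mathbb E(X^-\wedge1)>0$.

For $n:=\lfloor CJ(x)\rfloor+1$, splitting the product into independent blocks of length $n$ now gives $\mathbb P(\tau(x)>kn)\le2^{-k}$ for all $k$. The lemma follows. ∎

Part (b) of the last lemma is Furstenberg's formula [11, 13]. We include a proof because our matrices may be singular.

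**Lemma 5.4.** *Let $A$ be irreducible and immortal.*

* (a) *There is $c_0\in(0,1)$ with $\mathbb P_\pi(|gM_0|\ge c_0\|g\|)\ge c_0$ for all matrices $g$. In particular, $J(X_1^+)$ and $J(\xi)$ have finite moments of the same orders.*
* (b) *If $\mathbb E\xi<\infty$ and $\lambda>-\infty$, then $n^{-1}\log\|\Pi_n\|\to\lambda$ a.s. and in $L^1$.*

*Proof.* (a) The span of the support of $\pi$ is invariant and hence equals $V$. Thus no $g$ of norm one vanishes $\pi$-a.e., and compactness gives $c_0$. For the second assertion, condition on $A_1$ and note that $X_1^+\le\xi_1$.

(b) We have $\mathbb E\log\|L_n\|\ge\mathbb E_\pi S_n=n\lambda$. By [12, 20], $n^{-1}\log\|\Pi_n\|$ therefore converges a.s. and in $L^1$ to a finite constant $\gamma\ge\lambda$.

Fix $t<\gamma$. Lemma 5.1, applied to $g/\|g\|$ for an independent copy $g$ of $L_n$, shows that $\mathbb P_v(\max_{k<q}S_{n+k}\ge tn)\ge c/(2q)$ for all $v$ and all large $n$. Hence $F:=\{\limsup S_n/n\ge t\}$ satisfies $\mathbb P_v(F)\ge c/(2q)$ for all $v$. Since $\mathbb P_\pi(F\mid M_0,A_1,\dots,A_n)=\mathbb P_{M_n}(F)$, Lévy's zero-one law gives $\mathbb P_\pi(F)=1$. Birkhoff's theorem now yields $\lambda\ge t$. ∎

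## 6 Proofs of the main results

### 6.1 A domination lemma

The following lemma replaces the results of Erickson [9] and Pruitt [25, Lemma 8.1] that are used in the scalar case and in [3]. Its first step is a subadditivity argument in the spirit of Aaronson [1].

**Lemma 6.1.** *Let $A$ be irreducible with $\lambda=-\infty$, and let $\alpha\ge0$. Let $(A_n,\eta_n)_{n\ge1}$ be iid with $1\le\eta_1<\infty$ and $\mathbb EJ(\eta_1)^{1+\alpha}<\infty$. Put*
$$\Lambda_n:=-\log\|\hat\Pi_n\|,\qquad H_n:=\eta_1+\dots+\eta_n.$$
*For every $K\in\mathbb N$, the events $\{\Lambda_n\le H_{Kn}\}$ are $\alpha$-negligible, and a.s. $\Lambda_n>H_{Kn}$ for all large $n\in\mathbb N$.*

*Proof.* For $t>0$ and $b\in\mathbb N$, subadditivity gives
$$\mathbb EJ(H_b)\le J(bt)+b\,\mathbb E[J(\eta_1);\eta_1>t].$$
As $J(x)=o(x)$, it follows that $\mathbb EJ(H_b)=o(b)$.

Let $(H_n')$ be a copy of $(H_n)$ that is independent of the matrices. By Lemma 5.3 we can fix $b$ with $\mathbb E\tau(H_b')\le b/(4K)$, and we also have $\mathbb E\tau(H'_b)^{1+\alpha}<\infty$. Put $T_0:=0$ and
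$$T_j:=\inf\big\{t>T_{j-1}:\ -\log\|\hat A_{T_{j-1}+1}\cdots\hat A_t\|>H'_{jb}-H'_{(j-1)b}\big\}.$$
Then $(T_j)$ is an ordinary random walk with $T_1=\tau(H_b')$, and $\Lambda_{T_j}>H'_{jb}$ by submultiplicativity. Consequently
$$\{\Lambda_n\le H'_{Kn}\}\subset\{T_{\lceil Kn/b\rceil}>n\}.$$
Since $\mathbb ET_{\lceil Kn/b\rceil}\le n/2$ for large $n$, (2.2) shows that these events are $\alpha$-negligible. This holds for every $K$.

It remains to remove the independence. Put $\tilde\Lambda_n:=-\log\|\hat A_{n+1}\cdots\hat A_{2n}\|$, so that $\Lambda_{2n}\ge\Lambda_n+\tilde\Lambda_n$. Now $\tilde\Lambda_n$ is independent of $H_n$, and $\Lambda_n$ is independent of $H_{2Kn}-H_n$. Therefore
$$\mathbb P(\Lambda_{2n}\le H_{2Kn})\le\mathbb P(\tilde\Lambda_n\le H_n)+\mathbb P(\Lambda_n\le H_{2Kn}-H_n)\le2\,\mathbb P(\Lambda_n\le H'_{2Kn}).$$
This proves the first assertion. The second follows from the first with $2K$ in place of $K$, by the Borel–Cantelli lemma and monotonicity. ∎

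### 6.2 Sufficiency and necessity of the integral criteria

**Proposition 6.2.** *If (4.1) holds for all $i$, then $\sum_n|\Pi_{n-1}B_n|<\infty$ a.s., whether or not $B$ generates $V$.*

*Proof.* We use induction on $\dim V$, the case $V=\{0\}$ being trivial. By (F3), the hypothesis passes to all quotients of $V$. If every $W_i$ is nonzero, the assertion holds in each $Q_i$ by induction, and then in $V$ by (F2).

So suppose that $W_i=\{0\}$ for some $i$. Then
$$\zeta_k:=\log(1+\|A_k\|+|B_k|)\quad\text{satisfies}\quad\mathbb EJ_i(\zeta_1)<\infty .$$
Let $U$ be a minimal invariant subspace. It is isomorphic to $U_i$ by (F1). With respect to $U\oplus U^\perp$, write
$$A_k=\begin{pmatrix}a_k&b_k\\0&h_k\end{pmatrix},\qquad B_k=\begin{pmatrix}u_k\\w_k\end{pmatrix}.$$
By the inductive hypothesis for $V/U$, the stationary ergodic sequence
$$Y_k:=\sum_{n\ge k}|h_k\cdots h_{n-1}w_n|$$
is a.s. finite. The $U$-component of $\Pi_{n-1}B_n$ equals
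$$a_1\cdots a_{n-1}u_n+\sum_{k<n}a_1\cdots a_{k-1}b_kh_{k+1}\cdots h_{n-1}w_n.$$
Summing over $n$, we obtain
$$\sum_n|\Pi_{n-1}B_n|\le Y_1+\sum_k\|a_1\cdots a_{k-1}\|\,e^{\zeta_k}(1+Y_{k+1}).\tag{6.1}$$

No moment of $Y_k$ is available, so we use stationarity instead. Choose $C$ with $\mathbb P(Y_1\le C)>0$, and let $j(k):=\min\{j>k:Y_j\le C\}$. By the ergodic theorem, $j(k)/k\to1$ a.s. Iterating the inequality $1+Y_l\le e^{\zeta_l}(1+Y_{l+1})$ bounds the $k$th term in (6.1) by
$$(1+C)\,\|a_1\cdots a_{k-1}\|\exp(\zeta_k+\dots+\zeta_{j(k)}).\tag{6.2}$$

CASE 1. $\lambda_i>-\infty$. Then $J_i(x)\asymp x$, so $\mathbb E\zeta_1<\infty$. The strong law gives $\zeta_k+\dots+\zeta_{j(k)}=o(k)$ a.s. By Lemma 5.4(b), (6.2) equals $e^{(\lambda_i+o(1))k}$, which is summable.

CASE 2. $\lambda_i=-\infty$. Apply Lemma 6.1 to the matrices $a_k$ with $\eta_k:=1+\zeta_k$. Since $\log^+\|a_l\|\le\zeta_l$, we have
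$$\log\|a_1\cdots a_{k-1}\|\le\zeta_1+\dots+\zeta_{k-1}-\Lambda_{k-1}.$$
Almost surely, $j(k)\le2k$ and $\Lambda_{k-1}>H_{2k}$ for all large $k$. Then (6.2) is at most $(1+C)e^{-2k}$. ∎

**Proposition 6.3.** *If $\sup_n\|\Pi_n\|<\infty$ with positive probability, then $\mathbb EJ_i(\log^+\|A\|_i)<\infty$ for all $i$. If also $\sup_n|\Pi_{n-1}B_n|<\infty$ with positive probability, then $\mathbb EJ_i(\log^+|B|_i)<\infty$ for all $i$.*

*Proof.* Passing to $Q_i$, we may assume the setting of Section 5, with $J\asymp J_i$. We first show that, for any iid sequence $(A_n,B_n)$,
$$\mathbb P\big(\sup_n|\Pi_{n-1}B_n|<\infty\big)>0\quad\Longrightarrow\quad\mathbb E\hat J(\log^+|B|)<\infty.\tag{6.3}$$
Choose $t$ with $\mathbb P(\sup_n|\Pi_{n-1}B_n|<t)>0$. Lemma 9.3 shows that the events
$$E_n:=\{|A_k\cdots A_{n-1}B_n|\ge t\text{ for }k=1,\dots,n\}$$
have summable probabilities. Let $B'$ be a copy of $B$ independent of the matrices. Reversing the order of $A_1,\dots,A_n$ gives
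$$\mathbb P(E_{n+1})=\mathbb P\big(\min_{0\le j\le n}|L_jB'|\ge t\big)\ge\mathbb P\big(|\hat L_nB'|\ge t\big).$$
By Lemma 5.2(b), the sum of the right-hand side over $n\ge0$ is at least $c_1^2\,\mathbb E\hat J(\log^+(|B|/t))$. Subadditivity of $\hat J$ now gives (6.3).

Apply (6.3) with $A_ne_j$ in place of $B_n$, where $(e_j)$ is a basis. This yields $\mathbb E\hat J(\xi)<\infty$, and hence $\hat J\asymp J$ by Lemma 9.2. Both assertions follow. ∎

### 6.3 Proofs of Theorems 4.1 and 4.2 and their corollaries

*Proof of Theorem 4.1.* Replacing $A$ with $e^{-t}A$ leaves the $W_i$ unchanged, preserves $J_i$ up to $\asymp$, and turns $\lambda_i$ into $\lambda_i-t$. In particular, (c) is unaffected. The implication "(b)⇒(a)" is trivial.

"(a)⇒(c)" Apply Proposition 6.3 to $e^{-t}A$ with $t$ large.

"(c)⇒(b)" If $\lambda_i>-\infty$, then (c) and (F1) give $\mathbb E\log^+\|A_{U_i}\|<\infty$. Thus $\lambda_i$ is finite, and $\liminf n^{-1}\log\|\Pi_n\|\ge\lambda_i$ a.s. by Lemma 5.4(b). For $t>\max_i\lambda_i$, Proposition 6.2 applies to the pairs $(e^{-t}A,e^{-t}Ae_j)$ and gives $e^{-tn}\Pi_n\to0$ a.s. Hence (b) holds with $\gamma=\max_i\lambda_i$.

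It remains to show that $\Pi_n\to0$ a.s. forces $\lambda_i<0$ whenever $\lambda_i$ is finite. We may pass to $U_i$. Let $\vartheta:=\inf\{n:\|L_n\|<\frac12\}$. Then
$$\mathbb P(\vartheta>n)=\mathbb P\big(\|A_k\cdots A_n\|\ge\tfrac12\text{ for }k=1,\dots,n\big),$$
so $\mathbb E\vartheta<\infty$ by Lemma 9.3. Along the iterates of this stopping time, $\limsup n^{-1}\log\|L_n\|\le-\log2/\mathbb E\vartheta$. By [12], $n^{-1}\log\|L_n\|$ converges a.s., and the limit is $\lambda_i$ because $L_n$ and $\Pi_n$ have the same law. Thus $\lambda_i<0$. ∎

*Proof of Theorem 4.2.* The implications "(a)⇒(b)⇒(c)" are trivial, and "(e)⇒(a)" is Proposition 6.2. Put
$$D_n:=\min_{1\le k<n}|A_k\cdots A_{n-1}B_n|,\qquad D_1:=\infty,\qquad \Pi_n^*:=\max_{0\le k\le n}\|\Pi_k\|.$$
For $n\ge2$ we have
$$D_n\le|\Pi_{n-1}B_n|\le\Pi^*_{n-1}D_n.\tag{6.4}$$

"(c)⇒(d)" Apply Lemma 9.3 to the events $\{D_n>x\}$.

"(d)⇒(e)" By the Borel–Cantelli lemma, $D_n\to0$ a.s. Since $B$ generates $V$, this space is spanned by the vectors $g_1\cdots g_kb$ with $k<\dim V$, all $g_j$ in the support of $A$, and $b$ in the support of $B$. The compactness argument leading to (5.1) therefore gives $c\in(0,1)$ such that, for all matrices $g$,
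$$\mathbb P\big(|g\Pi_kB_{k+1}|\ge c\|g\|\text{ and }\Pi_k^*\le1/c\text{ for some }k\ge0\big)\ge c.$$
Use this with $g=\Pi_n$ and the pairs $(A_m,B_m)_{m>n}$, and combine it with (6.4). For $\varepsilon>0$ and $n\ge1$ we obtain
$$\mathbb P\Big(\sup_{m>n}D_m\ge c^2\varepsilon\ \Big|\ (A_k,B_k)_{k\le n}\Big)\ge c\quad\text{on }\{\|\Pi_n\|\ge\varepsilon\Pi_n^*\}.$$
By Lévy's zero-one law, $\limsup_m D_m\ge c^2\varepsilon$ a.s. on the event that $\|\Pi_n\|\ge\varepsilon\Pi_n^*$ infinitely often. Hence $\|\Pi_n\|/\Pi_n^*\to0$ a.s.

It follows that $\Pi_n^*$ is eventually constant and that $\Pi_n\to0$ a.s. By (6.4), also $\Pi_{n-1}B_n\to0$ a.s. Theorem 4.1 and Proposition 6.3 now give (e). ∎

*Proof of Corollary 4.3.* The $n$th backward iteration started at $z$ is
$$\Phi_n(z):=\Pi_nz+\sum_{k\le n}\Pi_{k-1}B_k=z+\sum_{k\le n}\Pi_{k-1}(B_k+A_kz-z).$$
If it converges a.s., its limit is a solution.

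For the converse we use [6, Thm. 2.4], which requires no moments: if there is a solution and no proper invariant affine subspace, then the perpetuity converges a.s.

Let $R^{(1)},R^{(2)},\dots$ be iid copies of a solution, independent of the $(A_n,B_n)$. The affine hull $H$ of their support is invariant. Every $z\in H$ is a.s. a finite affine combination of the $R^{(j)}$, with coefficients not depending on $n$, and each $\Phi_n(R^{(j)})$ has the law of $R^{(1)}$. Hence $(\Phi_n(z))_n$ is tight.

Now take $z$ in a minimal invariant affine subspace $H'\subset H$. The Krylov–Bogolyubov argument gives a solution carried by $H'$. By the quoted theorem, applied to $H'$ with origin $z$, the sequence $\Phi_n(z)$ converges a.s. Theorem 4.2 completes the proof. ∎

*Proof of Corollary 4.4.* Since $J_i(x)\le x$, $\mathbb E\xi<\infty$ implies Theorem 4.1(c). Conversely, we have $\|(A_{U_i})^{-1}\|\le\|A^{-1}\|\le\|A\|^{d-1}/|\det A|$. The increments of each factor thus satisfy
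$$X_1^-\le d\,\xi_1+\log^-|\det A_1|,$$
and so $J_i(x)\ge cx/(1+\mathbb E(\xi\wedge x))$. By (F2) and Lemma 9.2 with $Y=0$, Theorem 4.1(c) implies $\mathbb E\xi<\infty$. Then $J_i(x)\asymp x$ for all $i$, and Theorem 4.2 gives the second assertion. ∎

### 6.4 Proof of Theorem 4.5

Let $A$ be irreducible and immortal. Then $\hat J$ is unbounded. With $c_0,c_1$ from Section 5, put $C_0:=2/(c_0\wedge c_1)$, choose $y_n$ with $\hat J(y_n)=C_0n$, and let $p_n:=\mathbb P(\xi>4y_n)$. Note that $y_n\ge n$ and $np_n\le n/\hat J(y_n)\le1$. Moreover, $p_n\ge\mathbb P(\hat J(\xi)>4C_0n)$, so Lemma 9.2 gives
$$\sum_{n\in\mathbb D}n^{1+\alpha}p_n<\infty\quad\Longrightarrow\quad\mathbb EJ(\xi)^{1+\alpha}<\infty.\tag{6.5}$$

**Lemma 6.4.** *There is $c>0$ such that, for all large $n\in\mathbb D$,*
$$\mathbb P_\pi(\sigma(0)>n)\ge cp_n\qquad\text{and}\qquad\mathbb P_\pi\Big(\min_{n\le m\le2n}S_m\ge y_n\Big)\ge cnp_n.$$
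*If $\sum_{n\in\mathbb D}np_n=\infty$, then with positive probability $\min_{n\le m\le2n}S_m\ge y_n$ for infinitely many $n\in\mathbb D$.*

*Proof.* For $1\le k\le n$, let $E_{n,k}$ be the event that
$$|\hat L_{k-1}M_0|\ge e^{-y_n},\quad \xi_k>4y_n,\quad |A_kM_{k-1}|\ge c_0\|A_k\|,\quad |\hat A_{2n}\cdots\hat A_{k+1}M_k|\ge e^{-y_n}.$$
Condition on $A_k$ and use (5.2) and Lemma 5.4(a). This shows that the first three requirements hold together with probability at least $c_0p_n/2$. By the Markov property and Lemma 5.2(b), $\mathbb P_\pi(E_{n,k})\ge c_0c_1p_n/2$.

For large $n$, on $E_{n,k}$ we have $S_m\ge2y_n+\log c_0\ge y_n$ for $k\le m\le2n$. Taking $k=1$ gives the first estimate.

Put $F_n:=\bigcup_{n/2<k\le n}E_{n,k}$. We have $\mathbb P_\pi(E_{n,k})\le p_n$, and $\mathbb P_\pi(E_{n,k}\cap E_{n,l})\le p_n^2$ for $k\ne l$. As $np_n\le1$, the second moment method yields $\mathbb P_\pi(F_n)\ge cnp_n$, which is the second estimate.

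Finally, $F_n\subset\{\max_{n/2<k\le n}\xi_k>4y_n\}$. These larger events are independent for $n\in\mathbb D$ and have probability at most $np_n$. Thus $\mathbb P_\pi(F_n\cap F_{n'})\le c^{-2}\mathbb P_\pi(F_n)\mathbb P_\pi(F_{n'})$ for large $n\ne n'$. By the Kochen–Stone lemma [21], such events occur infinitely often with positive probability if their probabilities are not summable. ∎

*Proof of Theorem 4.5.* Since $S_n\le\log\|L_n\|$, it suffices to show that (a) implies the norm versions of (b)–(e), and that each of (b)–(e) implies (a).

"(a)⇒(b)–(e)" By Lemma 5.4(a), $\mathbb EJ(\xi)^{1+\alpha}<\infty$. We claim that the events
$$\Gamma_n:=\Big\{\max_{n\le m<2n}\|\Pi_m\|\ge e^{-x}\Big\},\qquad\Gamma_n':=\Big\{\max_{n\le m<2n}\|L_m\|\ge e^{-x}\Big\}$$
are $\alpha$-negligible.

If $\lambda=-\infty$, use Lemma 6.1 with $\eta_k:=1+\xi_k$, together with $\log\|\Pi_m\|\le H_{2n}-2n-\Lambda_n$ for $n\le m<2n$. The same argument covers $L_m$, because reversing $A_1,\dots,A_n$ does not change $H_{2n}$.

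If $\lambda>-\infty$, then $\mathbb E\xi^{1+\alpha}<\infty$, and Lemma 5.4(b) provides $b$ with $\mathbb E\log\|\Pi_b\|<0$. Let $(G_j)$ be the random walk whose increments are the log-norms of consecutive blocks of length $b$, truncated from below at a level that keeps their mean negative. For $n\le m<2n$,
$$\log\|\Pi_m\|\le G_{\lfloor m/b\rfloor}+b\max_{k\le2n}\xi_k.$$
The events $\{\max_{k\le2n}\xi_k>\varepsilon n\}$ are $\alpha$-negligible, so the claim follows from (2.2). The proof for $L_m$ is the same.

The claim for $\Gamma_n'$ gives (b), (c) and (d). For (e), put
$$E_m:=\{\|A_k\cdots A_m\|\ge e^{-x}\text{ for }k=1,\dots,m\},$$
so that $\mathbb P(E_m)=\mathbb P(\min_{1\le j\le m}\|L_j\|\ge e^{-x})$. Since $E_m\subset\Gamma_n$ for $n\le m<2n$, the two parts of Lemma 9.3 yield $\sum_{n\le m<2n}\mathbb P(E_m)\le C\,\mathbb P(\Gamma_n)$. Hence $\sum_m m^\alpha\mathbb P(E_m)<\infty$, which is (e).

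"(b), (c), (d) or (e) ⇒ (a)" Note that (b) implies (c). By Lemma 6.4, each of (c), (d) and (e) implies $\sum_{n\in\mathbb D}n^{1+\alpha}p_n<\infty$; the last part of that lemma is needed for (c) when $\alpha=0$. So the moment condition in (a) follows from (6.5).

It remains to prove $\lambda<0$ when $\lambda>-\infty$. In this case $\xi$ and $X_1$ are integrable.

Under (c), $S_n\to-\infty$ a.s. An integrable stationary sequence whose sums tend to $-\infty$ a.s. has negative mean [18], so $\lambda<0$.

Under (e), let $B$ have law $\pi$ and be independent of $A$. Then Theorem 4.2(d) holds, and hence $\lambda<0$.

Under (d), put $q_n:=\mathbb P(\|\Pi_n\|\ge1)$ and $v_n:=n^{-1}\mathbb E\log^-\|\Pi_n\|$. By Lemma 5.4, $\sum_nq_n/n<\infty$ and $v_n\to\lambda^-$. Split $\Pi_n$ into independent factors of lengths $j$ and $n-j$, and restrict to the event that both have norm less than one. This gives
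$$q_n\le q_j+q_{n-j},\qquad nv_n\ge(1-q_{n-j})\,jv_j+(1-q_j)(n-j)v_{n-j}.$$
Choose $j\in[n/3,2n/3]$ to minimize $q_j+q_{n-j}$, and call the minimum $\varepsilon_n$. By averaging,
$$\varepsilon_n\le C\sum_{n/3\le j\le2n/3}q_j/j .$$
In particular $q_n\to0$, so $v_n>0$ for large $n$. Also $v_n\ge(1-\varepsilon_n)v_{n'}$ for some $n'\in[n/3,2n/3]$.

Iterate the step $n\mapsto n'$ until the index falls into $[n_0,3n_0)$. Each $j$ lies in at most two of the intervals $[n/3,2n/3]$ used. For large $n_0$, the $\varepsilon_n$ encountered therefore sum to at most $\frac12$. Thus $v_n\ge\frac12\min_{n_0\le m<3n_0}v_m>0$ for all $n\ge n_0$, and so $\lambda<0$. ∎

## 7 Asymptotic behavior of $S_n/n$

*Proof of Theorem 4.6.* Suppose first that $\mathbb E_\pi J(X_1^+)<\infty$. Then $\lambda=-\infty$, for otherwise $J(x)\asymp x$ and $X_1$ would be integrable. Lemma 5.4(a) and Theorem 4.1 show that $e^{t}A$ satisfies Theorem 4.5(a) with $\alpha=0$ for every $t\in\mathbb R$. Hence $S_n+tn\to-\infty$ a.s. for every $t$, which is (ND+).

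Now let $\mathbb E_\pi J(X_1^+)=\infty$. Then $\sum_{n\in\mathbb D}np_n=\infty$ by (6.5). Since $\mathbb E_\pi|X_1|=\infty$, we have $\hat J(x)=o(x)$, and so $y_n/n\to\infty$. Lemma 6.4 gives
$$\limsup_{n\to\infty}\frac1n\min_{n\le m\le2n}S_m=\infty\quad\text{with positive probability.}\tag{7.1}$$
By ergodicity, $\limsup S_n/n$ and $\ell:=\liminf S_n/n$ are a.s. constant. The former equals $\infty$ by (7.1), and it remains to exclude $\ell\in\mathbb R$.

Suppose $\ell\in\mathbb R$, and put $S_n':=S_n-(\ell-1)n$. Then $\liminf S_n'/n=1$, so $I_n:=\min_{k\ge n}S_k'$ is well defined. Its increments
$$I_{n+1}-I_n=\Big(\min_{k>n}(S_k'-S_n')\Big)^+$$
are nonnegative, stationary and ergodic. Thus $I_n/n$ converges a.s., and the limit is at most $1$ because $I_n\le S_n'$.

The events $\{S_n'=I_n\}$ form a stationary sequence, and a.s. at least one of them occurs. So they have positive probability. By the ergodic theorem, a.s. for all large $n$ there is $m\in[n,2n]$ with $S_m'=I_m\le I_{2n}\le3n$. This contradicts (7.1). ∎

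## 8 Counterexamples

**Example 8.1 (norms of finitely many factors do not suffice).** Let $O$ be the rotation of $\mathbb R^2$ by an angle $\theta$ that is an irrational fraction of a full turn, and let $P$ be the orthogonal projection onto the first axis. Let $A$ equal $O/2$ or $P/2$ with probability $\frac12$ each. Then $A$ is irreducible. It is immortal because $PO^kP=\cos(k\theta)P\ne0$. For each $n$, $\log\|\Pi_n\|$ is bounded, so the function (2.1) formed with this variable is of linear order.

A stationary law gives mass $2^{-k-2}$ to each of $\pm O^ke_1$, $k\ge0$. Hence
$$\lambda=-\log2+\sum_{k\ge0}2^{-k-2}\log|\cos k\theta|.$$
The series converges for Lebesgue-a.e. $\theta$. In that case the perpetuity converges iff $\mathbb E\log^+|B|<\infty$.

On the other hand, the series is upper semicontinuous in $\theta$ and equals $-\infty$ on a dense set, hence on a dense $G_\delta$. For such $\theta$ we have $J(x)=o(x)$, and there are convergent perpetuities with $\mathbb E\log^+|B|=\infty$.

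**Example 8.2 (left and right products).** Let $A=\begin{pmatrix}a&b\\0&h\end{pmatrix}$, and suppose that the first axis is the only invariant line. Let $J_a,J_h$ be formed with $\log|a|$ and $\log|h|$. Then Theorem 4.1(c) reads
$$\mathbb EJ_a(\log^+\|A\|)<\infty\quad\text{and}\quad\mathbb EJ_h(\log^+|h|)<\infty.$$
For $L_n$, the roles of $a$ and $h$ are interchanged.

Take $a=\frac12$, $h=0$ and $\mathbb E\log^+|b|=\infty$. Then $\|L_n\|\asymp2^{-n}(1+|b_1|)$ and $\|\Pi_n\|\asymp2^{-n}(1+|b_n|)$. So $n^{-1}\log\|L_n\|\to-\log2$, whereas $\limsup n^{-1}\log\|\Pi_n\|=\infty$ a.s. Moreover, $\inf\{n\ge1:\|L_n\|<1\}$ has infinite mean although $L_n\to0$ a.s. The equivalence of the norm versions in Theorem 4.5 therefore fails without irreducibility.

**Example 8.3 (the stationary increment law does not decide positive divergence).** Let $A=we_\varepsilon^{\top}$ with $w=2(1,e^\eta)^{\top}$, where $\mathbb P(\eta>x)=x^{-1/2}$ for $x\ge1$, and $\varepsilon$ is uniform on $\{1,2\}$ and independent of $\eta$. An invariant line would have to contain $w$ a.s., so $A$ is irreducible. The law $\pi$ of $w/|w|$ is stationary and ergodic.

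Both entries of $w$ are at least $2$, so $S_n\to\infty$ $\mathbb P_\pi$-a.s. However,
$$X_n=\eta_n-\eta_{n-1}\mathbf 1_{\{\varepsilon_n=1\}}+O(1),$$
so both tails of $X_1$ are of order $x^{-1/2}$. By Erickson's criterion, the ordinary random walk with the same increment law oscillates.

## 9 Appendix

The first lemma uses the eventual rank of the products, a notion that also appears in [23].

**Lemma 9.1.** *Every immortal $A$ has a stationary law.*

*Proof.* Let $s\ge1$ be the smallest rank that some $\Pi_n$ takes with positive probability. The images of the $\Pi_n$ decrease, and a.s. some block of consecutive factors has rank $s$. So the images stabilize at a random subspace $E$ of dimension $s$. Moreover, $E=A_1E'$, where $E'$ is a copy of $E$ independent of $A_1$.

Let $E_0$ be a copy of $E$ independent of all matrices. Then each $E_n:=L_nE_0$ has the law of $E$, and so $A_n$ is a.s. injective on $E_{n-1}$. Choose $M_0$ uniformly on the unit sphere of $E_0$. The pairs $(E_n,M_n)$ take values in the compact space $\{(F,v):\dim F=s,\ v\in F,\ |v|=1\}$.

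Take a weak limit point of the Cesàro averages of their laws, and let $\pi$ be its second marginal. The first marginal is the law of $E$, so $\mathbb P(Av\ne0)=1$ for $\pi$-a.e. $v$. For continuous $f$, the function $v\mapsto\mathbb E[f(Av/|Av|);Av\neq0]$ is continuous at every such $v$. Passing to the limit in the Cesàro averages shows that it has the same $\pi$-integral as $f$. ∎

**Lemma 9.2.** *Let $0\le\xi<\infty$ and $0\le Y\le\infty$ be random variables, and put $m(x):=1+\mathbb E(\xi\wedge x)+\mathbb E(Y\wedge x)$. If $\mathbb E[\xi/m(\xi)]<\infty$, then $m(x)\asymp1+\mathbb E(Y\wedge x)$.*

*Proof.* This is clear if $m$ is bounded. Otherwise, note that
$$\frac{\xi\wedge x}{m(x)}\le\frac{\xi\wedge x}{m(\xi\wedge x)}\le\frac{\xi}{m(\xi)}.$$
Dominated convergence gives $\mathbb E(\xi\wedge x)=o(m(x))$. ∎

The last lemma is a quantitative form of the converse Borel–Cantelli argument used in [14] and [8].

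**Lemma 9.3.** *Let $\omega_1,\omega_2,\dots$ be iid and $E_n=\{(\omega_1,\dots,\omega_n)\in\Delta_n\}$, where $(w_1,\dots,w_n)\in\Delta_n$ implies $(w_2,\dots,w_n)\in\Delta_{n-1}$. Put $u_n:=\mathbb P(E_n)$ and $u_0:=1$. Then, for $1\le k\le l$,*
$$\sum_{n=k}^{l}u_n\le\mathbb P\Big(\bigcup_{n=k}^lE_n\Big)\sum_{n=0}^{l}u_n.$$
*If $\mathbb P(E_n\text{ infinitely often})<1$, then $\sum_nu_n<\infty$.*

*Proof.* Decompose according to the first $m\in[k,l]$ for which $E_m$ occurs. For $n>m$, $E_n$ implies $(\omega_{m+1},\dots,\omega_n)\in\Delta_{n-m}$. This event has probability $u_{n-m}$ and is independent of $\omega_1,\dots,\omega_m$, which proves the inequality.

For the second assertion, choose $k$ with $\delta:=\mathbb P(\bigcup_{n\ge k}E_n)<1$. Then $\sum_{n\le l}u_n\le k/(1-\delta)$ for all $l$. ∎
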